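\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\ddc}{dd^c}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Extremal functions associated to real submanifolds with CR singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
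\maketitle

\begin{abstract}
We determine, for every closed smooth real submanifold $K$ of $\C^n$ or of a compact K\"ahler manifold, the exact H\"older regularity of the extremal functions associated to H\"older weights on $K$. The CR singularities of $K$ are arbitrary. We also show that the volume measure of $K$ is a Monge-Amp\`ere measure with H\"older potential if and only if holomorphic volume forms vanish only to finite order along $K$. Bounds for Bergman kernel functions and Markov inequalities follow.
\end{abstract}

\noindent\textbf{Keywords:} extremal function, CR singularity, analytic disc, Monge-Amp\`ere equation, Markov inequality.

\noindent\textbf{Mathematics Subject Classification 2020:} 32U35, 32V40, 32W20, 41A17.

\tableofcontents

\section{Introduction}

Let $K$ be a compact subset of $\C^n$ and let $Q$ be a continuous real function on $K$. Denote by $\mathcal L$ the class of plurisubharmonic (psh) functions $u$ on $\C^n$ with $u\le\log^+|z|+O(1)$. The \emph{extremal function} of $K$ with weight $Q$ is
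$$V_{K,Q}:=\sup\{u\in\mathcal L:\ u\le Q\text{ on }K\},$$
and we write $V_K$ when $Q=0$. Following Dinh, Ma and Nguy\^en \cite{DMN}, we call $K$ \emph{$(\Cc^\alpha,\Cc^\beta)$-regular} if, on every ball, $V_{K,Q}$ stays bounded in $\Cc^\beta$ when $Q$ stays bounded in $\Cc^\alpha(K)$. This is the hypothesis under which Fekete points are shown in \cite{DMN} to equidistribute at a polynomial speed. H\"older continuity of $V_K$ is also closely tied to Markov's inequality; see \cite{BCP} for a recent development.

We consider the problem of deciding \emph{which real submanifolds are regular, and for which exponents}. Throughout the paper, $K$ is a compact $\Cc^\infty$ submanifold without boundary, of real dimension $m\ge1$, and $\Leb_K$ is a smooth positive volume measure on it.

Recall that $K$ is \emph{generic} at $x$ if $T_xK$ lies in no complex hyperplane. We call the other points \emph{CR singular}. When $K$ is generic everywhere, Sadullaev and Zeriahi \cite{SZ} proved that $V_K$ is Lipschitz, and Vu \cite{Vu1} proved that $K$ is $(\Cc^\alpha,\Cc^\alpha)$-regular for $0<\alpha<1$; see also \cite{MV}. These works need only finite smoothness. They rest on Bishop's discs \cite{Bi}, whose construction degenerates at CR singular points. Such points often cannot be avoided. For instance, they occur on every closed orientable $n$-manifold in $\C^n$ with nonzero Euler characteristic \cite{We}.

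For real analytic $K$ one can obtain H\"older continuity of $V_K$, with some exponent, from Pierzcha\l a's theorem on holomorphic images \cite{Pi}. Local criteria for regularity and further examples are given in \cite{Ng,Ahn}. We know of no earlier result covering general smooth submanifolds with CR singularities, and of no determination of the exponent even in the analytic case.

For $x\in K$, put
$$\lambda(x):=\min\big\{\|\ell|_{T_xK}\|:\ \ell\text{ is a complex linear form of norm }1\big\}.$$
This Lipschitz function measures the angle between $T_xK$ and the nearest complex hyperplane. It vanishes exactly at the CR singular points.

\begin{definition}\label{def}
Let $s\ge0$ be a real number. We say that $K$ is generic of order $s$ if there is $c>0$ such that, for all $x\in K$ and $0<r\le c$,
$$\Leb_K\big\{y\in K:\ \dist(x,y)\le r,\ \lambda(y)\ge c\,r^s\big\}\ge c\,r^m .$$
\end{definition}

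Order $0$ means that $K$ is generic everywhere. Our main result solves the above problem.

\begin{theorem}\label{mainCn}
Let $0<\alpha<1$ and $s\ge0$. Then $K$ is $(\Cc^\alpha,\Cc^{\alpha/(1+s)})$-regular if and only if it is generic of order $s$. In this case $V_K$ is locally H\"older continuous with exponent $1/(1+s)$.
\end{theorem}

For the single function $V_K$, which depends only on the polynomial hull of $K$, we claim no converse.

We say that $K$ is \emph{of finite type} if the pull-back of $dz_1\wedge\dots\wedge dz_n$ to $K$ has finite vanishing order at every point. The order is upper semi-continuous, so it then has a maximum $\kappa(K)$. Finite type forces $m\ge n$. It can fail at an isolated CR singular point, as on the graph $z_2=\exp(-1/|z_1|^2)$ in $\C^2$.

\begin{corollary}\label{cor}
(i) $K$ is $(\Cc^\alpha,\Cc^\beta)$-regular for some $\alpha,\beta\in(0,1)$ if and only if it is of finite type. One can then take any $\alpha\in(0,1)$ and $\beta=\alpha/(1+\kappa(K))$. If $n=2$, no larger $\beta\le\alpha$ is possible.

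(ii) Let $M$ be a closed manifold of dimension at least $n$, and let $0<\alpha<1$. For a residual set of smooth embeddings of $M$ in $\C^n$, the image is $(\Cc^\alpha,\Cc^{\alpha/2})$-regular. The exponent $\alpha/2$ cannot be increased if the image has a CR singular point.
\end{corollary}

In general the least order of genericity need not be an integer. Example \ref{ex} gives a $4$-sphere in $\C^4$ whose best exponent is $3\alpha/7$.

Our next result concerns polynomials. For $1<a<2$ we write $\Cc^a$ for $\Cc^{1,a-1}$. Let $B_k(x)$ be the supremum of $|f(x)|^2e^{-2kQ(x)}$ over the polynomials $f$ of degree at most $k$ with $\int_K|f|^2e^{-2kQ}d\Leb_K=1$. This is the \emph{Bergman kernel function} of order $k$.

\begin{theorem}\label{polyCn}
Let $K$ be generic of order $s$.

(i) If $Q\in\Cc^a(K)$ with $a\in(0,2)\setminus\{1\}$, then $\sup_KB_k\le Ck^{m/\min(a,1)}$ for $k\ge1$.

(ii) Every polynomial $f$ of degree $k$ satisfies
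$$\sup_K|\nabla f|\le Ck^{1+s}\sup_K|f|,\qquad \sup_K|d(f|_K)|\le Ck\sup_K|f|.$$
The constants do not depend on $k$ or $f$.
\end{theorem}

For $m=n$ and $a>1$, the bound in (i) is $Ck^n$. It is optimal, because $\int B_k\,d\Leb_K=\binom{k+n}{n}$. This bound is due to Marinescu and Vu \cite{MV} for totally real $K$, after work of Berman and Ortega-Cerd\`a \cite{BO} in the algebraic setting. The case $s=0$ of (ii) is also in \cite{MV}. Thus CR singularities of finite type do not change the order of growth of $B_k$. They do change Markov's inequality: the unit sphere of $\C\times\R\subset\C^2$ has $\kappa=1$, and Chebyshev polynomials in $z_2$ show that the factor $k^2$ is needed there.

\medskip\noindent
\textbf{Monge-Amp\`ere measures.} Vu \cite{Vu2} proved that the volume measure of an everywhere generic submanifold of a compact K\"ahler manifold is the Monge-Amp\`ere measure of a H\"older continuous potential. Theorem \ref{equiv} below shows that this holds precisely for submanifolds of finite type.

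\medskip\noindent
\textbf{Method.} As in \cite{SZ,Vu1,MV}, we estimate psh functions along analytic discs. Our discs are attached to Taylor approximations of $K$ instead of $K$ itself. The resulting error involves the same unknown quantity at a smaller scale, and it disappears upon iteration. Near CR singular points we use that the hull of a holomorphic image of a ball contains a ball of controlled radius. That idea is found in \cite{Pi}, and the role of the Jacobian in Markov exponents goes back to \cite{BP}. The converse is based on a dimension count. Its qualitative form, used in Section \ref{secMA}, is in the spirit of Izumi's theorem \cite{Iz} relating the rank of an analytic map to vanishing orders.

\section{Extremal functions on a compact K\"ahler manifold}\label{secX}

We prove our results in a more general setting. Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$, and let $K\subset X$ be as above. The function $\lambda$, Definition \ref{def} and the notion of finite type keep their meaning, the last one being read in local coordinates. For a continuous function $\phi$ on $K$, put
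$$\phi_K:=\sup\{u:\ u\text{ is $\omega$-psh on }X,\ u\le\phi\text{ on }K\}.$$
We call $K$ $(\Cc^\alpha,\Cc^\beta)$-regular if $\phi\mapsto\phi_K$ sends bounded subsets of $\Cc^\alpha(K)$ to bounded subsets of $\Cc^\beta(X)$.

\begin{theorem}\label{main}
Let $0<\alpha<1$ and $s\ge0$. Then $K$ is $(\Cc^\alpha,\Cc^{\alpha/(1+s)})$-regular if and only if it is generic of order $s$. In this case $\phi_K\in\Cc^{0,1/(1+s)}(X)$ whenever $\phi\in\Cc^a(K)$ with $1<a<2$.
\end{theorem}

A measure $\nu$ is \emph{locally moderate} \cite{DNS} if, for every open set $U$, every compact set $F\subset U$ and every $L^1_{loc}$-compact family of psh functions $v$ on $U$, the integrals $\int_Fe^{-\gamma v}d\nu$ are uniformly bounded for some $\gamma>0$.

\begin{theorem}\label{equiv}
Normalize $\Leb_K$ to have mass $\int_X\omega^n$. The following are equivalent.

(a) $K$ is of finite type.

(b) $K$ is $(\Cc^\alpha,\Cc^\beta)$-regular for some $\alpha,\beta\in(0,1)$.

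(c) The function $\phi_K$ with $\phi=0$ is finite and H\"older continuous.

(d) $\Leb_K=(\omega+\ddc u)^n$ for some H\"older continuous $\omega$-psh function $u$.

(e) $\Leb_K$ is locally moderate.
\end{theorem}

Suppose next that $\omega$ is the Chern form of a Hermitian line bundle $L$. We normalize $\ddc$ so that $k^{-1}\log|F|$ is $\omega$-psh for $F\in H^0(X,L^k)$.

\begin{theorem}\label{berg}
Let $K$ be of finite type and let $\phi\in\Cc^a(K)$ with $a\in(0,2)\setminus\{1\}$. There is $C>0$ such that, for all $k\ge1$ and $F\in H^0(X,L^k)$,
$$\sup_K|F|^2e^{-2k\phi}\le Ck^{m/\min(a,1)}\int_K|F|^2e^{-2k\phi}\,d\Leb_K.$$
\end{theorem}

To recover the setting of the Introduction, take $X=\mathbb P^n$ and $L=\mathcal O(1)$ with the Fubini-Study metric. If $\phi=Q-\frac12\log(1+|z|^2)$, then
\begin{equation}\label{dict}
V_{K,Q}=\phi_K+\tfrac12\log(1+|z|^2)\quad\text{on }\C^n.
\end{equation}

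Besides standard pluripotential theory and Thom's transversality theorem, we use the following known results.

\begin{itemize}
\item[(F1)] A smooth submanifold with a generic point is not pluripolar \cite{Sa}. The $\omega$-psh functions which are at most $0$ on a fixed non-pluripolar set are uniformly bounded above on $X$ \cite{GZ}.

\item[(F2)] For $0<\beta<1$, the manifold $X$ itself is $(\Cc^\beta,\Cc^\beta)$-regular \cite{DMN,Vu1}; see also \cite{LPT}. If $\psi$ is Lipschitz on $X$, then so is $\psi_X$ \cite{CZ}.

\item[(F3)] A positive measure $\nu$ of mass $\int_X\omega^n$ equals $(\omega+\ddc u)^n$ for a H\"older $\omega$-psh function $u$ if and only if $v\mapsto\int v\,d\nu$ is H\"older continuous, for the $L^1(X)$ distance, on the set of $\omega$-psh functions with $\int_Xv\,\omega^n=0$ \cite[Theorem 1.1]{DN}. Such a measure is locally moderate \cite{DNS}.

\item[(F4)] (Remez inequality \cite{BG}.) Let $\Omega\subset\R^M$ be a convex body, let $E\subset\Omega$ have measure at least $\theta>0$, and let $G$ be a vector-valued polynomial of degree at most $d$. Then $\sup_\Omega|G|\le C(\Omega,d,\theta)\sup_E|G|$. In particular, $|G|\ge c(\Omega,d)\sup_\Omega|G|$ on at least half of $\Omega$.
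\end{itemize}

\section{H\"older continuity of extremal functions}

In this section we prove the sufficiency part of Theorem \ref{main}. The letters $C,c$ denote positive constants which may change from line to line. They never depend on the base point $p$, on the scales $\delta,r$, or on the psh function being estimated. We write $A\approx B$ for $cB\le A\le CB$. We freely use the equivalence of all norms on a space of polynomials of bounded degree.

\subsection{Local parametrizations}

Let $A$ be a complex matrix with $n$ rows. Put $\sigma(A):=\min|\ell A|$, the minimum being taken over unit row vectors $\ell\in\C^n$. This is the $n$-th singular value of $A$. It is $1$-Lipschitz for the operator norm, and $\sigma(BA)\le\|B\|\sigma(A)$ for every $n\times n$ matrix $B$. If $\sigma(A)>0$, then $A$ has a right inverse of norm $1/\sigma(A)$.

Let $J(A)$ and $I(A)$ be the vectors of minors of $A$ of sizes $n$ and $n-1$, with $I=1$ if $n=1$. The Cauchy-Binet formula expresses their Euclidean norms through the singular values, and gives
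\begin{equation}\label{minors}
|J(A)|\le\sigma(A)|I(A)|\le\sqrt n\,|J(A)|,\qquad \sigma(A)^n\le|J(A)|\le\|A\|^{n-1}\sigma(A).
\end{equation}

Let $\B_m$ be the closed unit ball of $\R^m$. For each $p\in K$ we choose
\begin{itemize}
\item a holomorphic chart $\{|z|<2\}$ centered at $p$;
\item a potential $\rho$ of $\omega$ on this chart with $|\rho(z)|\le C|z|^2$;
\item a smooth embedding $h:\B_m\to K\cap\{|z|<1\}$ with $h(0)=0$, whose image contains $K\cap\{|z|<c\}$.
\end{itemize}
We obtain the charts and the maps $h$ from finitely many fixed ones by translations and fixed dilations. So they are uniformly bi-Lipschitz, and the derivatives of $h$ of each order are bounded independently of $p$.

We regard $Dh(t)$ as a complex $n\times m$ matrix. Then $\lambda(h(t))\approx\sigma(Dh(t))$. Hence $K$ is generic of order $s$ if and only if, for all $p$ and all small $\delta$,
\begin{equation}\label{Gs}
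\Leb\big\{\tau\in\B_m:\ \sigma(Dh(\delta\tau))\ge c\,\delta^s\big\}\ge c.
\end{equation}

Given an integer $N\ge2$, we denote by $P:\C^m\to\C^n$ the Taylor polynomial of $h$ at $0$ of degree $N-1$. Constants may depend on $N$. For $t\in\B_m$ we have
\begin{equation}\label{taylor}
|h(t)-P(t)|\le C|t|^N,\qquad\|Dh(t)-DP(t)\|\le C|t|^{N-1}.
\end{equation}

\begin{lemma}\label{type}
If $K$ is of finite type, it is generic of order $\kappa(K)$. If $K$ is generic of order $s$, it is of finite type with $\kappa(K)\le ns$, and even $\kappa(K)\le s$ when $n=2$.
\end{lemma}

\begin{proof}
The components of $J(Dh)$ are the coefficients of $h^*(dz_1\wedge\dots\wedge dz_n)$. Assume that $K$ is of finite type, and let $G$ be the Taylor polynomial of $J(Dh)$ at $0$ of degree $\kappa=\kappa(K)$. By compactness of $K$, the norm of $G$ is bounded below independently of $p$. Thus $\sup_{\delta\B_m}|G|\ge c\delta^\kappa$. By (F4), for small $\delta$ we have $|J(Dh)|\ge c\delta^\kappa-C\delta^{\kappa+1}$ on half of $\delta\B_m$. Now \eqref{minors} gives \eqref{Gs} with $s=\kappa$.

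Conversely, \eqref{Gs} and \eqref{minors} give $\sup_{\delta\B_m}|J(Dh)|\ge c\delta^{ns}$. If $n=2$, then $|J(Dh)|=\|Dh\|\sigma(Dh)\approx\sigma(Dh)$, so $ns$ can be replaced by $s$.
\end{proof}

\subsection{Analytic discs attached to polynomial images}

The first lemma is a form of the two-constants theorem. We allow psh functions to be identically $-\infty$ here.

\begin{lemma}\label{half}
Let $a\in(0,2)\setminus\{1\}$, $\alpha:=\min(a,1)$, $0<R\le1$ and $M>0$. Let $v\le M$ be psh near $\{|\tau|\le2R\}\subset\C^m$, and assume that $v(t)\le M|t|^a$ at the real points of this ball. Then
$$v(\tau)\le C_aM\big(|\tau|^\alpha+|\tau|/R\big)\quad\text{for }|\tau|<R.$$
\end{lemma}

\begin{proof}
Write $\tau=x+iy$. We may assume that $y\ne0$. Consider the subharmonic function $\zeta\mapsto v(x+\zeta y/|y|)$ on the upper half-disc of radius $R$, and the harmonic measure of this half-disc at $i|y|$. The circular arc has measure at most $C|y|/R$. On the diameter, the measure is dominated by the Poisson kernel of the half-plane. Therefore
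$$v(\tau)\le CM\frac{|y|}R+\frac{2M}\pi\int_{-R}^R\big(|x|^a+|\xi|^a\big)\frac{|y|\,d\xi}{\xi^2+|y|^2}.$$
The integral is at most $\pi|x|^a+C_a|y|^a$ if $a<1$, and at most $\pi|x|^a+C_a|y|$ if $a>1$.
\end{proof}

The image of a ball under a polynomial map need not be a neighborhood of the image of the center. The second lemma fills such a neighborhood with discs whose boundaries lie in the image.

\begin{lemma}\label{hull}
Let $H:\C^m\to\C^n$ be a polynomial map of degree at most $N$. Assume that $\sigma(DH)\ge\eta>0$ on a set $E\subset\B_m$ of measure at least $\theta>0$. Put $Z:=H(\{|\tau|\le2\})$. Then every function $w$ which is psh on the $\eta$-neighborhood of $Z$ satisfies
$$w(H(0)+b)\le\sup_Zw\quad\text{for }|b|<c\eta,$$
where $c\in(0,1)$ depends only on $m,n,N,\theta$.
\end{lemma}

\begin{proof}
Write $J=J(DH)$ and $I=I(DH)$, and let $\|\cdot\|$ be the sup norm on $\{|\tau|\le2\}$. By \eqref{minors}, $\sqrt n\,|J|\ge\eta|I|>0$ on $E$. Applying (F4) to $I$, we get
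$$\|J\|\ge c\eta\|I\|>0.$$

For every nonzero vector-valued polynomial $G$, there is $e\in\C^m$ with $|e|\le1$ such that $G$ has no zero on the circle $\{\zeta e:|\zeta|=1\}$. Indeed, choose a complex line through $0$ on which $G\not\equiv0$, and then a suitable radius. So the continuous function
$$G\mapsto\max_{|e|\le1}\min_{|\zeta|=1}|G(\zeta e)|$$
has a positive minimum on the unit sphere of the polynomials of degree at most $nN$. We can therefore choose $e$ with $|J(\zeta e)|\ge c\|J\|$ for $|\zeta|=1$. The derivatives of $J$ are bounded by $C\|J\|$ on $\{|\tau|\le2\}$. Using \eqref{minors} again, we find $c_1,c_2\in(0,1)$ such that
\begin{equation}\label{tube}
\sigma(DH(\tau))\ge\frac{|J(\tau)|}{\|I\|}\ge2c_2\eta\quad\text{if }|\zeta|=1\text{ and }|\tau-\zeta e|\le c_1.
\end{equation}

Let $|b|<c_1c_2\eta$ and $|\zeta|=1$. We claim that $y:=H(\zeta e)+b$ belongs to $Z$. Minimize
$$|H(\tau)-y|+c_2\eta|\tau-\zeta e|$$
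over the ball $|\tau-\zeta e|\le c_1$. The value at the center is smaller than all boundary values, so the minimum is attained at an interior point $\tau$. If $H(\tau)\ne y$, then \eqref{tube} provides a unit direction in which the first term decreases at rate at least $2c_2\eta$. The second term increases at rate at most $c_2\eta$, which contradicts minimality. The claim follows.

Thus the analytic disc $\zeta\mapsto H(\zeta e)+b$ has its boundary in $Z$. It lies in the $\eta$-neighborhood of $Z$, and its center is $H(0)+b$. We conclude by the maximum principle.
\end{proof}

\subsection{Growth of psh functions near $K$}

\begin{proposition}\label{growth}
Let $K$ be generic of order $s$, let $a\in(0,2)\setminus\{1\}$, and put $\alpha:=\min(a,1)$. Let $\phi$ lie in a bounded subset of $\Cc^a(X)$. Then every $\omega$-psh function $u$ with $u\le\phi$ on $K$ satisfies
\begin{equation}\label{g1}
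u-\phi\le C\dist(\cdot,K)^{\alpha/(1+s)}\quad\text{on }X.
\end{equation}
Moreover, for each sufficiently large $N$, in the chart at any $p\in K$ we have
\begin{equation}\label{g2}
(u-\phi)(P(\tau))\le C|\tau|^\alpha\quad\text{for }\tau\in\C^m,\ |\tau|\le c.
\end{equation}
\end{proposition}

\begin{proof}
By (F1), $u\le C$ on $X$. Put
$$\mathcal M(r):=\sup\big\{\max(u-\phi,0)(x):\ \dist(x,K)\le r\big\}.$$
This function is nondecreasing and bounded by $C$. Since $u-\phi$ is upper semi-continuous and $K$ is compact, $\mathcal M(r)\to0$ as $r\to0$. We need no uniformity in this limit.

Work in the chart at $p$. If $a>1$, let $\ell$ be the complex linear form with $\Re\ell=d\phi(0)$. If $a<1$, let $\ell=0$. The function
\begin{equation}\label{w}
w:=u+\rho-\phi(0)-\Re\ell=u-\phi+O(|z|^a)
\end{equation}
is psh and at most $C$.

Let $N>1+s$. Choose $R_0\in(0,1/2)$, independent of $p$, such that $|P|<1$ on $\{|\tau|\le2R_0\}$. By \eqref{Gs} and \eqref{taylor}, for small $\delta$ the map $H(\tau):=P(\delta\tau)$ satisfies $\sigma(DH)\ge c\delta^{1+s}$ on a subset of $\B_m$ of measure at least $c$. Lemma \ref{hull} gives
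\begin{equation}\label{key}
\sup_{|z|<c\delta^{1+s}}w\le\sup_{|\tau|\le2\delta}w\circ P.
\end{equation}

Assume first that $a<1$. Choose $N$ with $N(1-a)>1+s$, and put $R:=\delta^{1-a}$. For small $\delta$ we have $2\delta<R\le R_0$. If $t$ is real and $|t|\le2R$, then $P(t)$ is within distance $CR^N$ of $K$. Hence
$$w(P(t))\le\mathcal M(CR^N)+C|t|^a.$$
Apply Lemma \ref{half} to $w\circ P-\mathcal M(CR^N)$. Since $\delta/R=\delta^a$, the right-hand side of \eqref{key} is at most $\mathcal M(CR^N)+C\delta^a$. As $p$ is arbitrary, we obtain
$$\mathcal M(c\delta^{1+s})\le\mathcal M(C\delta^{N(1-a)})+C\delta^a.$$
Note that $\mathcal M$ has coefficient exactly $1$ on the right. By the choice of $N$, there is a uniform $r_1>0$ such that
$$\mathcal M(r)\le\mathcal M(r/2)+Cr^{a/(1+s)}\quad\text{for }r\le r_1.$$
Summing over $r,r/2,r/4,\dots$ gives $\mathcal M(r)\le Cr^{a/(1+s)}$. This proves \eqref{g1} for $a<1$.

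Now let $a$ be arbitrary. The case just treated gives $\mathcal M(r)\le Cr^\gamma$ for some $\gamma>0$. Take $N>1+s$ with $N\gamma\ge2$. For real $t$ with $|t|\le2R_0$,
$$w(P(t))\le\mathcal M(C|t|^N)+C|t|^a\le C|t|^a.$$
Lemma \ref{half} with $R=R_0$ yields $w(P(\tau))\le C|\tau|^\alpha$ for $|\tau|<R_0$, and \eqref{g2} follows. Inserting this bound in \eqref{key} gives $\mathcal M(c\delta^{1+s})\le C\delta^\alpha$, which proves \eqref{g1} for $a>1$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems \ref{main} and \ref{mainCn}]
Let $\phi\in\Cc^a(K)$ with $a\in(0,2)\setminus\{1\}$, and extend it to $X$ with comparable norm. Put $\beta:=\min(a,1)/(1+s)$ and
$$\psi:=\phi+C\dist(\cdot,K)^\beta,$$
with $C$ as in \eqref{g1}. An $\omega$-psh function is at most $\phi$ on $K$ if and only if it is at most $\psi$ on $X$. Hence $\phi_K=\psi_X$. The function $\psi$ stays bounded in $\Cc^{0,\beta}(X)$ when $\phi$ stays bounded in $\Cc^a(K)$, so (F2) applies. The statement in $\C^n$ follows from \eqref{dict}.
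\end{proof}

\section{Optimality of the exponent}

In this section we prove the necessity part of Theorems \ref{main} and \ref{mainCn}, and then Corollary \ref{cor}.

\subsection{A dimension count}

\begin{lemma}\label{count}
Let $W$ be a linear space of polynomials of degree at most $d$ on $\C^M$, with $\dim W>\binom{d+n-1}{n-1}$. Let $\Omega\subset\R^M$ be a convex body. Then there is $g=(g_1,\dots,g_n)\in W^n$ such that
$$\sup_\Omega|g_j|\le1\ \text{ for all }j,\qquad\sup_\Omega|J(Dg)|\ge c,$$
where $c>0$ depends only on $n,d,\Omega$.
\end{lemma}

\begin{proof}
Let $q$ be the maximal rank of the map defined by a basis of $W$. Near a point where this rank is attained, the map has constant rank. So there is a $q$-dimensional complex affine subspace meeting all nearby fibers. An element of $W$ which vanishes on this subspace vanishes on an open set, hence identically. Thus $\dim W\le\binom{d+q}q$, and so $q\ge n$.

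It follows that the maximum of $\sup_\Omega|J(Dg)|$ over all admissible $g$ is positive. This maximum depends continuously on $W$, which ranges over finitely many compact Grassmannians.
\end{proof}

We shall combine this lemma with the following observation. For every integer $N\ge1$ there is an integer $D$ such that
\begin{equation}\label{D}
\binom{D+n}n>\binom{ND+n-1}{n-1},
\end{equation}
because the two sides are polynomials in $D$ of degrees $n$ and $n-1$.

\subsection{Construction of test functions}

\begin{proposition}\label{nec}
Let $a\in(0,1)\cup\{2\}$ and $0<\beta\le\min(a,1)$. For $p\in K$, put $\phi^p:=\dist(\cdot,p)^a$ if $a<1$, and $\phi^p:=0$ if $a=2$. Assume that
\begin{equation}\label{hyp}
(\phi^p)_K(x)\le\phi^p(y)+C\dist(x,y)^\beta
\end{equation}
for all $p,y\in K$ and $x\in X$ with $\dist(x,y)\le c$. Then $K$ is generic of order $a/\beta-1$.
\end{proposition}

\begin{proof}
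Fix an integer $N>a/\beta$, and then $D$ as in \eqref{D}. Work in the chart at $p$, and let $\delta$ be small. Consider the surjective polynomial map
$$H:\C^m\times\C^n\to\C^n,\qquad H(\tau,\xi):=P(\delta\tau)+\delta^N\xi.$$
For polynomials on $\C^{m+n}$, let $\|\cdot\|_\Omega$ be the sup norm on $\Omega:=\B_m\times\B_n$. Let $A>0$ be the least constant such that
$$\|(\partial_jf)\circ H\|_\Omega\le A\|f\circ H\|_\Omega$$
for $1\le j\le n$ and all polynomials $f$ on $\C^n$ of degree at most $D$. We first bound $\sigma(Dh)$ from below in terms of $A$, and then bound $A$ from above.

\medskip\noindent\emph{Step 1.} The polynomials $f\circ H$ have degree at most $ND$ and form a space of dimension $\binom{D+n}n$. Lemma \ref{count} gives a polynomial map $\mathbf f=(f_1,\dots,f_n)$ of degree at most $D$ such that $g:=\mathbf f\circ H$ satisfies $\|g_j\|_\Omega\le1$ and $\|J(Dg)\|_\Omega\ge c$. On $\Omega$ we have $\|Dg\|\le C$ and $\|(D\mathbf f)\circ H\|\le nA$. By \eqref{minors} and the chain rule,
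$$|J(Dg)|\le C\sigma(Dg)\le CA\,\sigma(DH)\quad\text{on }\Omega.$$
By (F4), $\sigma(DH)\ge c/A$ on half of $\Omega$. On the other hand, \eqref{taylor} gives
$$\sigma(DH(\tau,\xi))\le\delta\,\sigma(DP(\delta\tau))+\delta^N\le\delta\,\sigma(Dh(\delta\tau))+C\delta^N.$$
The last expression does not depend on $\xi$. Hence, for $\tau$ in at least half of $\B_m$,
\begin{equation}\label{lower}
\delta\,\sigma(Dh(\delta\tau))\ge c/A-C\delta^N.
\end{equation}
Since $N>a/\beta$, property \eqref{Gs} with $s=a/\beta-1$ will follow from \eqref{lower} once we prove that
\begin{equation}\label{Abound}
A\le C\delta^{-a/\beta}.
\end{equation}

\noindent\emph{Step 2.} Choose $f$, $j$ and $(\tau_0,\xi_0)\in\Omega$ such that
$$\|f\circ H\|_\Omega=1,\qquad|\partial_jf(z_0)|=A,\quad\text{where }z_0:=H(\tau_0,\xi_0).$$
Then $|f\circ H(\tau,\xi)|\le C(1+|\tau|+|\xi|)^{ND}$ on $\C^{m+n}$. Writing $z=H(0,\delta^{-N}z)$, we get
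\begin{equation}\label{crude}
\log|f|\le C\log(1/\delta)\quad\text{on }\{|z|<2\}.
\end{equation}
For $t\in\B_m$, \eqref{taylor} shows that $h(t)=H(t/\delta,\xi)$ with $|\xi|\le C(|t|/\delta)^N$. Thus
$$\log|f(z)|\le C+C\log(1+|z|/\delta)\quad\text{on }h(\B_m).$$
By \eqref{crude}, this also holds at the other points of $K$ in the chart, since $|z|\ge c$ there. So there is a constant $C_1$ with
\begin{equation}\label{onK}
\log|f(z)|\le C_1+C_1(|z|/\delta)^a\quad\text{on }K\cap\{|z|<2\}.
\end{equation}

Fix $\epsilon_0>0$ such that $-\epsilon_0|z|^2$ is $\omega$-psh in all our charts. For a small constant $\epsilon>0$, define
$$u:=\max\big\{\epsilon\delta^a(\log|f|-C_1)-\epsilon_0|z|^2,\ -\epsilon_0/2\big\}\quad\text{on }\{|z|<1\},$$
and $u:=-\epsilon_0/2$ on the rest of $X$. By \eqref{crude}, for small $\delta$ the maximum equals $-\epsilon_0/2$ near $\{|z|=1\}$. Hence $u$ is $\omega$-psh on $X$. By \eqref{onK}, the first entry of the maximum is at most $\epsilon C_1|z|^a-\epsilon_0|z|^2$ on $K$. In both cases $a<1$ and $a=2$, we can therefore fix $\epsilon$ independently of $p$ and $\delta$ so that $u\le\phi^p$ on $K$.

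\medskip\noindent\emph{Step 3.} Let $\Lambda>1$ be a constant to be chosen. If $A\le\Lambda/\delta$, then \eqref{Abound} holds because $\beta\le a$. Assume that $A>\Lambda/\delta$. By Cauchy's inequality there is a point $z_1$ with
$$|z_1-z_0|=\Lambda/A<\delta,\qquad|f(z_1)|\ge\Lambda.$$
The point $y:=h(\delta\tau_0)$ lies in $K$. We have $|y-z_0|\le C\delta^N$ and $|y|+|z_1|\le C\delta$. Hypothesis \eqref{hyp} now gives
$$\epsilon\delta^a(\log\Lambda-C_1)-C\delta^2\le u(z_1)\le C\delta^a+C(\Lambda/A+\delta^N)^\beta,$$
with constants independent of $\Lambda$. Fixing $\Lambda$ large enough, we obtain $\delta^a\le C(\Lambda/A+\delta^N)^\beta$. As $N>a/\beta$, this implies \eqref{Abound} for small $\delta$.
\end{proof}

\begin{proof}[End of the proof of Theorems \ref{main} and \ref{mainCn}]
The weights $\dist(\cdot,p)^\alpha$ form a bounded subset of $\Cc^\alpha(K)$, and $\phi_K\le\phi$ on $K$ for every weight $\phi$. So $(\Cc^\alpha,\Cc^{\alpha/(1+s)})$-regularity implies \eqref{hyp} with $a=\alpha$ and $\beta=\alpha/(1+s)$. By \eqref{dict} the same is true in $\C^n$, because \eqref{hyp} involves only a neighborhood of $K$. Proposition \ref{nec} shows that $K$ is generic of order $s$.
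\end{proof}

\subsection{Transverse embeddings and an example}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows from Theorem \ref{mainCn} and Lemma \ref{type}, since we can always decrease $\beta$ so that $\beta\le\alpha$.

For (ii), let $\Sigma_j$ be the submanifold of $1$-jets of maps $M\to\C^n$ whose differential, viewed as a complex $n\times m$ matrix, has rank $n-j$. By Thom's theorem, the embeddings whose $1$-jet is transverse to all the $\Sigma_j$ form a residual set. We check that their images are generic of order $1$. By compactness, it is enough to do this near each CR singular point.

Suppose that $Dh(0)$ has rank $n-j$ with $j\ge1$. Let $S(t)$ be the Schur complement in $Dh(t)$ of a block of size $n-j$ which is invertible at $0$. It is a matrix with $j$ rows and $j+m-n\ge j$ columns, and $\sigma(Dh)\approx\sigma(S)$ near $0$. Transversality means that $S$ is a submersion at $0$. So $S$ is a linear projection in suitable smooth coordinates.

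Let $S_0$ be any matrix of this size. Increasing each of its $j$ singular values by $r/2$ gives a matrix $S_1$ with $\|S_1-S_0\|=r/2$ and $\sigma(S_1)\ge r/2$. Thus every ball of matrices of radius $r$ contains a ball of radius $r/4$ on which $\sigma\ge r/4$. This proves genericity of order $1$.

Finally, $\lambda\le Cr$ within distance $r$ of a CR singular point. So the presence of such a point excludes every order $s<1$. It remains to apply Theorem \ref{mainCn}.
\end{proof}

\begin{example}\label{ex}
For $z$ near $0$ in $\C^2$, consider the $4$-manifold in $\C^4$ parametrized by
$$h(z):=\big(z,S(z)\bar z\big),\qquad S(z):=\begin{pmatrix}z_2&z_1\\z_1^2&z_2\end{pmatrix}.$$
Here $\lambda\approx\sigma(S)\approx|z_2^2-z_1^3|/|z|$. On the ball of radius $r$ centered at $(r^{2/3},0)$ we have $\lambda\le Cr^{4/3}$. Hence no order smaller than $4/3$ is possible.

Now consider a ball of small radius $r$ with an arbitrary center $b$ near $0$. By (F4), on half of this ball,
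$$|z_2^2-z_1^3|\ge c\big(r^2+r|b_2|+|b_2^2-b_1^3|\big)\ge c\,r^{4/3}(|b|+r).$$
To check the second inequality, use $r^2+r|b_2|\ge r^{4/3}|b_2|^{2/3}$ when $2|b_2|\ge|b_1|^{3/2}$, and $r^2+|b_1|^3\ge r^{4/3}|b_1|$ otherwise. So this piece is generic of order $4/3$.

Away from the origin, $h$ satisfies the transversality condition of the previous proof. We can thus complete a small piece of the graph to an embedded sphere, and perturb the sphere away from this piece so that it is transverse except at the origin. Its least order of genericity is $4/3$, and its best exponent is $3\alpha/7$.
\end{example}

\section{Monge-Amp\`ere measures supported on $K$}\label{secMA}

In this section we prove Theorem \ref{equiv}. Let $\omega_0$ be the Euclidean K\"ahler form in one of our charts. For an $\omega$-psh function $u$, put $T:=\omega+\ddc u$ and
$$\Theta(z,r):=r^{2-2n}\int_{B(z,r)}T\wedge\omega_0^{n-1}.$$
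By Lelong's monotonicity theorem, $\Theta(z,r)\le C$ for $|z|\le1$ and $r\le1/2$, uniformly in $u$.

\begin{lemma}\label{lelong}
Let $K$ be of finite type and fix $p\in K$. There are a cube $U\subset\B_m$ centered at $0$ and constants $C,\gamma>0$ such that, for all $u$ and all small $r$,
$$\int_U\Theta(h(t),r)\,dt\le Cr^\gamma.$$
\end{lemma}

\begin{proof}
In this proof the constants may depend on $p$. After reordering the variables, write $t=(t',t'')\in\R^n\times\R^{m-n}$ so that $\Delta:=\det(\partial h/\partial t')$ has finite vanishing order at $0$. Then $\Re\Delta$ or $\Im\Delta$ has a directional derivative, of some order, which is bounded away from zero on a small cube $U$. The one-variable sublevel set estimate along this direction gives $\gamma_0>0$ with
$$\Leb\{t\in U:|\Delta(t)|<\eta\}\le C\eta^{\gamma_0}\quad\text{for all }\eta>0.$$

Take $\eta:=r^{1/(4n)}$, and divide $U$ into equal cubes of side $\delta\approx\sqrt r$. The cubes whose centers satisfy $|\Delta|<\eta$ lie in $\{|\Delta|<C\eta\}$. Since $\Theta\le C$, they contribute at most $C\eta^{\gamma_0}$ to the integral.

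Consider one of the other cubes, with center $t_0$. The matrix $A:=(\partial h/\partial t')(t_0)$ satisfies $\|A\|\le C$ and $\|A^{-1}\|\le C/\eta$. Fix $t''$, and put
$$z_0:=h(t_0',t''),\qquad y(z):=\Im\big(A^{-1}(z-z_0)\big)\in\R^n.$$
On the corresponding slice of the cube, $h(t',t'')=z_0+A(t'-t_0')+O(r)$. So the $r$-neighborhood $V$ of the image of the slice satisfies
$$V\subset B(z_0,C_0\delta)\cap\{|y|\le\epsilon\},\qquad\epsilon:=C_0r/\eta,$$
for some constant $C_0$.

The function $\psi:=(\epsilon^2+|y|^2)^{1/2}$ is smooth and psh. It satisfies $\ddc\psi\ge c\epsilon^{-1}\omega_0$ on $V$, and $\psi\le C\delta/\eta$ on $B(z_0,2C_0\delta)$. The Chern-Levine-Nirenberg inequality, rescaled to this ball, gives
$$\int_VT\wedge\omega_0^{n-1}\le C\epsilon^{n-1}\int_{B(z_0,C_0\delta)}T\wedge(\ddc\psi)^{n-1}\le C(\epsilon\delta/\eta)^{n-1}\,\Theta(z_0,2C_0\delta).$$
Since $h$ is bi-Lipschitz, a given point belongs to $B(h(t',t''),r)$ only for a set of $t'$ of measure at most $Cr^n$. By Fubini's theorem, the integral of $\Theta(h(t',t''),r)$ over the slice is at most
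$$Cr^{2-n}(r\delta/\eta^2)^{n-1}\le C\delta^nr^{1/2}\eta^{2-2n}=C\delta^nr^{1/(2n)}.$$
Integrating in $t''$ and summing over the cubes, we obtain the lemma.
\end{proof}

\begin{lemma}\label{flat}
Assume that $h^*(dz_1\wedge\dots\wedge dz_n)$ vanishes to infinite order at $0$. Let $N$ and $D$ satisfy \eqref{D}. Then there is a nonzero polynomial $f$ of degree at most $D$ with $f(h(t))=O(|t|^{ND})$.
\end{lemma}

\begin{proof}
Suppose not. Then for each nonzero $f$ of degree at most $D$, the Taylor series of $f\circ h$ has a lowest nonzero homogeneous part, of degree less than $ND$. Filtering by the vanishing order, we see that these parts span a space of dimension $\binom{D+n}n$.

By Lemma \ref{count} and multilinearity, there are $f_1,\dots,f_n$ such that the lowest parts $g_j$ of $f_j\circ h$ satisfy $dg_1\wedge\dots\wedge dg_n\ne0$. This form is then the lowest part of
$$d(f_1\circ h)\wedge\dots\wedge d(f_n\circ h)=\big(\det(\partial_if_j)\circ h\big)\,h^*(dz_1\wedge\dots\wedge dz_n).$$
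But the right-hand side vanishes to infinite order at $0$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{equiv}]
Lemma \ref{type} and Theorem \ref{main} give (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. Proposition \ref{nec} with $a=2$ and Lemma \ref{type} give (c)$\Rightarrow$(a). The implication (d)$\Rightarrow$(e) is part of (F3).

We prove (a)$\Rightarrow$(d). Let $u$ be $\omega$-psh. In a chart, put $v:=u+\rho$, and let $v_r(z)$ be the mean of $v$ over $B(z,r)$. Jensen's formula gives
$$0\le v_r(z)-v(z)\le C\int_0^r\Theta(z,r')\,\frac{dr'}{r'}.$$
By Lemma \ref{lelong}, $\int_U(v_r-v)\circ h\,dt\le Cr^\gamma$. If $u'$ is another $\omega$-psh function and $v':=u'+\rho$, then $|v_r-v_r'|\le Cr^{-2n}\|u-u'\|_{L^1(X)}$. Covering $K$ by finitely many sets $h(U)$, we obtain
$$\int_K|u-u'|\,d\Leb_K\le Cr^\gamma+Cr^{-2n}\|u-u'\|_{L^1(X)}$$
for some $\gamma>0$ and all small $r$. For functions normalized as in (F3), the norm $\|u-u'\|_{L^1}$ is bounded. Taking $r:=c\|u-u'\|_{L^1}^{1/(2n+\gamma)}$ gives the H\"older continuity required in (F3), and (d) follows.

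Finally, assume (e) and suppose that the finite type condition fails at $p$. In the chart at $p$, the functions $v\in\mathcal L$ with $\max_{|z|\le1}v=0$ form a compact family. So there is $\gamma>0$ such that $e^{-\gamma v\circ h}$ is integrable near $0$ for every such $v$. Choose an integer $N\ge m/\gamma$, and take $f$ from Lemma \ref{flat}, normalized by $\max_{|z|\le1}|f|=1$. The function $v:=D^{-1}\log|f|$ belongs to the family, and $e^{-\gamma v(h(t))}$ is at least a positive multiple of $|t|^{-m}$ near $0$. This is not integrable. Hence (e)$\Rightarrow$(a).
\end{proof}

\section{Bergman kernel functions and Markov inequalities}

In this section we prove Theorems \ref{berg} and \ref{polyCn}. As in \cite{MV}, we apply Cauchy's inequality at the scale on which the extremal function keeps a section bounded.

\begin{proof}[Proof of Theorem \ref{berg}]
By Lemma \ref{type}, $K$ is generic of some order $s$. Since $K$ is not pluripolar, the sup norm and the $L^2$ norm on $K$ are equivalent on $H^0(X,L^k)$ for each fixed $k$. So we may assume that $k$ is large.

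Normalize $F$ by $\sup_K|F|e^{-k\phi}=1$, and let $p\in K$ be a point where the supremum is attained. Extend $\phi$ to $X$. Apply Proposition \ref{growth} to $u:=k^{-1}\log|F|$, with a large $N>1+s$. The function $w$ of \eqref{w} equals $k^{-1}\log|f|$ for a holomorphic function $f$ on the chart, and $|f(0)|=1$.

Put $\delta:=k^{-1/\min(a,1)}$. By \eqref{g2} and \eqref{w}, $|f\circ P|\le C$ on the complex ball $\{|\tau|\le\delta\}$. Cauchy's inequality gives
$$|f(P(t))|\ge3/4\quad\text{for }|t|\le c\delta.$$
By \eqref{g1} and \eqref{w}, $|f|\le C$ on $B(h(t),\delta^{1+s})$ for $t\in\delta\B_m$. Cauchy's inequality and \eqref{taylor} then give
$$|f(h(t))-f(P(t))|\le C\delta^{N-1-s}\le1/4.$$
Using \eqref{w} once more, we find that $|F|e^{-k\phi}\ge c$ on $h(c\delta\B_m)$. Therefore $\int_K|F|^2e^{-2k\phi}d\Leb_K\ge c\delta^m$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polyCn}]
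Part (i) follows from Lemma \ref{type} and Theorem \ref{berg} on $\mathbb P^n$.

For (ii), assume that $k\ge1$ and $\sup_K|f|=1$. Choose a smooth function $\phi$ on $\mathbb P^n$ which equals $-\frac12\log(1+|z|^2)$ near $K$. Apply Proposition \ref{growth} with $a>1$ to
$$u:=k^{-1}\log|f|-\tfrac12\log(1+|z|^2).$$
By \eqref{g1}, $|f|\le C$ within distance $ck^{-1-s}$ of $K$, and Cauchy's inequality gives the first estimate. By \eqref{g2}, in the chart at any $p\in K$ we have $|f\circ P|\le C$ on $\{|\tau|\le c/k\}$. Since $DP(0)=Dh(0)$, Cauchy's inequality gives $|d(f\circ h)(0)|\le Ck$, which is the second estimate.
\end{proof}

\end{document}
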